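\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\XX}{\mathbb X}
\newcommand{\OO}{\mathbb O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\SFH}{\mathit{SFH}}

\begin{document}

\title[Alternating singular knots and Fox's conjecture]{Floer Homology for Alternating Singular Knots and Fox's Trapezoidal Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replace one positive and one negative crossing of a reduced alternating knot diagram by double points. We show that the knot Floer homology of the resulting singular knot is supported on one diagonal. This gives a four-term inequality for the Alexander polynomials of the diagram and its oriented smoothings. We deduce Fox's trapezoidal conjecture, and its refinement by Hirasawa and Murasugi, for every alternating knot of genus $g$ with coherent twist regions of opposite signs whose lengths $m\ge n$ satisfy $2m+n\ge 2g+2$. Nothing is assumed about the rest of the diagram.
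\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Lee \cite{Lee} proved that the Khovanov homology of a non-split alternating link occupies two diagonals. Ozsv\'ath and Szab\'o \cite{OS1} proved that the knot Floer homology of an alternating knot occupies one. Bar-Natan and Burgos-Soto \cite{BB} showed that the phenomenon is not confined to links, by extending Lee's theorem to alternating tangles. Each result of this kind determines the signs of the coefficients of an Euler characteristic. Here we prove such a result for certain singular knots, and use the signs to attack a conjecture of Fox.

Let $K$ be an alternating knot of genus $g$ and signature $\sigma$. By Crowell \cite{Cr} and Murasugi \cite{Mu1}, its Alexander polynomial is, up to a unit, $\sum_{k=0}^{2g}(-1)^ka_kt^k$ with all $a_k>0$. Fox \cite{Fox} conjectured in 1962 that there is an $i\le g$ with
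\begin{equation}\label{eq:fox}
a_0<a_1<\dots<a_i=\dots=a_{2g-i}>\dots>a_{2g}.
\end{equation}
Hirasawa and Murasugi \cite{HM} conjectured in addition that
\begin{equation}\label{eq:hm}
i\ge g-|\sigma|/2 .
\end{equation}
Fox's conjecture is known for two-bridge knots \cite{Ha}, for a family of algebraic knots \cite{Mu2}, in genus at most four \cite{St}, for special alternating links \cite{HMV}, for their diagrammatic Murasugi sums of length at most two \cite{AJK}, and for closed $3$-braids \cite{B3}. See \cite{CFHKT} for a recent account. The methods that succeed when all crossings have the same sign have not been extended to general diagrams with crossings of both signs. Our argument works because both signs are present.

A \emph{coherent twist region of length $m\ge1$} is a chain of $m$ crossings, consecutive ones joined by bigons, along which the two strands run in the same direction. In an alternating diagram its crossings have a common sign.

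\begin{theorem}\label{thm:fox}
Let $K$ have a reduced alternating diagram containing two coherent twist regions of opposite signs, of lengths $m\ge n$. Put $r=2g+2-m-n$.
\begin{enumerate}
\item We have $a_{k-1}+a_{k+1}\le 2a_k$ for $r\le k\le 2g-r$. The inequality is strict if moreover $k=g\pm\sigma/2$.
\item If $2m+n\ge 2g+2$, then $K$ satisfies \eqref{eq:fox} and \eqref{eq:hm}.
\end{enumerate}
\end{theorem}

There is no restriction on the braid index, the number of twist regions, or the lengths of the Murasugi sums. The theorem does fall short of Fox's conjecture: it says nothing about a diagram whose twist regions are all short compared with its genus.

Theorem \ref{thm:fox} comes from a statement that needs no long twists. For an oriented link diagram $D$, let $Q_D(t)$ be the symmetrized Alexander polynomial with every coefficient replaced by its absolute value. Let $D_e$ be the oriented smoothing of $D$ at a crossing $e$.

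\begin{definition}
Let a complex have gradings $A$ and $\delta$, and a differential that preserves $A$ and lowers $\delta$ by one. We call it \emph{diagonal} if its homology lies in a single $\delta$-grading. Its \emph{Poincar\'e polynomial} is $\sum_k t^k\dim H_{A=k}$.
\end{definition}

In section \ref{sec:two} we attach a knot Floer complex $\cS$ to the singular knot obtained by making two crossings $e,f$ into double points.

\begin{theorem}\label{thm:diag}
Let $D$ be a reduced alternating diagram of a knot of signature $\sigma$, with a positive crossing $e$ and a negative crossing $f$. Then $\cS$ is diagonal, and its Poincar\'e polynomial is a monomial times
\begin{equation}\label{eq:G}
G(t)=Q_D-t^{1/2}Q_{D_e}-t^{-1/2}Q_{D_f}+Q_{D_{ef}} .
\end{equation}
In particular $G$ has non-negative coefficients. Moreover, the coefficient of $t^{\sigma/2}$ in $G$ is positive.
\end{theorem}

Table \ref{tab:817} displays the cancellation in \eqref{eq:G} for the knot $8_{17}$, the closure of $\sigma_1^2\sigma_2^{-1}\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-2}$, when $e$ and $f$ are the first and the last crossing.

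\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
power of $t$ & $-3$ & $-2$ & $-1$ & $0$ & $1$ & $2$ & $3$\\ \hline\hline
$Q_D$ & 1 & 4 & 8 & 11 & 8 & 4 & 1\\ \hline
$t^{1/2}Q_{D_e}$ & & 1 & 4 & 7 & 7 & 4 & 1\\ \hline
$t^{-1/2}Q_{D_f}$ & 1 & 4 & 7 & 7 & 4 & 1 & \\ \hline
$Q_{D_{ef}}$ & & 1 & 4 & 6 & 4 & 1 & \\ \hline\hline
$G$ & & & 1 & 3 & 1 & & \\ \hline
\end{tabular}
\medskip
\caption{The polynomial $G$ for the knot $8_{17}$}\label{tab:817}
\end{table}

Floer homology for singular knots is due to Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS1}, whose Heegaard diagram we use. The description of a double point as a mapping cone is from \cite{OS2}, and the grid versions of the constructions come from \cite{MOS,Sa,HO,OSS2}. With one double point, Kauffman states alone show that the homology is diagonal, since the base point can be placed next to the double point. With two double points this is not possible. What replaces it is that the saddle maps at crossings of opposite signs point in opposite directions, so that one is injective and the other is surjective. This argument was suggested by the restriction and Gysin maps of facets of simple polytopes; Gao and Yuan \cite{GY} relate such polytopes to special alternating links.

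Section \ref{sec:review} collects the known results that we use. Section \ref{sec:one} studies one double point and shows that the saddle maps have maximal rank. Section \ref{sec:two} defines $\cS$ and compares it with a square of saddle maps. Theorem \ref{thm:diag} is proved in section \ref{sec:proof}, and Theorem \ref{thm:fox} is derived from it in section \ref{sec:fox}.

\section{Kauffman states and grid homology: Notation and background}\label{sec:review}

Homology is taken over $\F=\mathbb Z/2$. We write $w=t^{1/2}+t^{-1/2}$. Inequalities between polynomials are coefficientwise. The positive trefoil has signature $-2$.

\subsection{Kauffman states}
A crossing of an oriented diagram has four corners: the \emph{head} between the outgoing edges, the \emph{tail} between the incoming edges, and the left and right \emph{sides}. Let $D$ be a connected diagram on the sphere, and put stars in two adjacent regions. A \emph{Kauffman state} marks one corner at every crossing, so that each unstarred region is marked exactly once and the starred regions are not marked. At a crossing of sign $\epsilon$ the head has degree $\epsilon/2$, the tail $-\epsilon/2$, and the sides $0$. The degree of a state is the sum of the degrees of its marked corners.

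Suppose $D$ is also alternating, with $c$ crossings and $s$ Seifert circles. We use three facts.
\begin{enumerate}
\item[(K1)] The coefficients of the Alexander polynomial alternate in sign, and its span is $c-s+1$, which is $2g$ for a knot. Also $Q_D=\sum_x t^{\deg x}$, summed over Kauffman states \cite{Cr,Mu1,Ka}. In particular the number of states is $\det D=Q_D(1)$.
\item[(K2)] Any two states are joined by a sequence of moves, each of which turns two markers to adjacent corners. This is the Clock Theorem \cite{Ka}.
\item[(K3)] The signature is $o-c_+-1$, where $c_+$ is the number of positive crossings and $o$ is the number of circles in the all-$0$ smoothing \cite{Tr,Lee}.
\end{enumerate}
Here the $0$-smoothing is the oriented one at a positive crossing and the unoriented one at a negative crossing. A disconnected diagram has $Q_D=0$.

\begin{lemma}\label{lem:one}
Let $D$ be an alternating link diagram such that $D$ and $D_e$ are connected. Each of the polynomials $Q_D-t^{\pm1/2}Q_{D_e}$ has non-negative coefficients and no internal zeros.
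\end{lemma}
\begin{proof}
Star the head and the left side of $e$. The states marking the tail of $e$ are the states of $D_e$, and they contribute $t^{-\epsilon/2}Q_{D_e}$. The remaining states mark the right side of $e$. If there are any, they are the states of the unoriented smoothing of $D$ at $e$, so they are connected by the moves of (K2). Such a move changes the degree in $D$ by at most one. This proves the lemma for one sign, and $t\mapsto t^{-1}$ gives the other.
\end{proof}

\begin{lemma}\label{lem:sig}
Under the hypotheses of Theorem \ref{thm:diag}, the diagrams $D_e$, $D_f$ and $D_{ef}$ are connected and alternating, and $D_{ef}$ has signature $\sigma$.
\end{lemma}
\begin{proof}
Colour the regions so that $0$-smoothings join white corners. Then $o$ is the number of black regions. As $D$ is reduced, smoothing $e$ merges two distinct white regions, and smoothing $f$ merges two distinct black regions. A smoothing that merges distinct regions keeps a diagram connected. Passing from $D$ to $D_{ef}$ lowers both $o$ and $c_+$ by one, so (K3) applies.
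\end{proof}

\subsection{Grid homology}
We follow \cite{OSS2}. A toroidal grid of size $N$ has markings $\OO$ and $\XX$, one of each in every row and column. Horizontal segments of the link run from $O$ to $X$. Vertical segments run from $X$ to $O$ and pass over the horizontal ones. A \emph{grid state} $x$ is a set of $N$ lattice points, one on each grid line. A rectangle from $x$ to $y$ has its southwest and northeast corners in $x$, and its other corners in $y$. It is \emph{empty} if its interior misses $x$. The complex $C$ is spanned by the grid states, and its differential counts empty rectangles that contain no marking.

Cut the torus open to a square. Call two points \emph{comparable} if one is strictly northeast of the other, and let $2J(P,P')$ be the number of comparable pairs in $P\times P'$. Put
\[
M_\XX(x)=J(x,x)-2J(x,\XX)+J(\XX,\XX)+1,
\]
and define $M_\OO$ likewise. An empty rectangle containing $k$ points of $\XX$ lowers $M_\XX$ by $1-2k$, and similarly for $\OO$. We use the symmetric normalization
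\[
A=\tfrac12(M_\OO-M_\XX),\qquad \delta=\tfrac12(M_\OO+M_\XX).
\]
Thus $A=\delta-M_\XX$. We need two facts.
\begin{enumerate}
\item[(G1)] If the grid represents a link with a connected alternating diagram $D$ and signature $\sigma$, then $C$ is diagonal. Its homology lies in $\delta=(\sigma-N+1)/2$ and has Poincar\'e polynomial $w^{N-1}Q_D$ \cite[Chapters 8 and 10]{OSS2}.
\item[(G2)] Consider the differential that counts all empty rectangles missing $\XX$, regardless of $\OO$. Its homology is non-zero exactly in the gradings $M_\XX=0,-1,\dots,1-N$. It is the Floer homology of $S^3$ with $N$ base points \cite{MOS,OSS2}.
\end{enumerate}

\section{The saddle map and one double point}\label{sec:one}

\subsection{Blocks}
A \emph{block} is the $2\times2$ square around a lattice point $p$, when it contains two $X$'s and no $O$. It is \emph{rising} if the $X$'s are southwest and northeast of $p$, and \emph{falling} if they are northwest and southeast of $p$.

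Suppose that two strands enter a block from the west and leave it to the north. If the block is rising they form a negative crossing, and if it is falling they form its oriented smoothing. Now suppose that they enter from the east and leave to the north. Then a falling block is a positive crossing, and a rising block is its oriented smoothing. A planar isotopy puts any chosen crossings of a diagram into these forms. We then make the rest of the diagram rectilinear, keeping the two rows and the two columns of each block adjacent. By adding corners we arrange that the $O$'s in these rows and columns are all distinct.

Fix one block, and let $C^{\rm rise}$ and $C^{\rm fall}$ be the complexes of the two grids. Both are the vector space $\cI_p\oplus\cN_p$, where $\cI_p$ is spanned by the states containing $p$ and $\cN_p$ by the others.

A rectangle from $\cI_p$ to $\cN_p$ contains the square northeast or southwest of $p$. Hence $\cI_p$ is a subcomplex of $C^{\rm rise}$. Similarly $\cN_p$ is a subcomplex of $C^{\rm fall}$. An empty rectangle between two states of $\cI_p$ contains no square of the block. A rectangle between two states of $\cN_p$ that contains one square of the block contains two adjacent ones, so it is counted in neither grid. Thus the two grids induce the same differential on $\cI_p$, and also on $\cN_p$. The \emph{saddle map} is the chain map
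\[
s_p\colon C^{\rm rise}\longrightarrow C^{\rm rise}/\cI_p=\cN_p\longrightarrow C^{\rm fall}.
\]

Erase the two grid lines through $p$, and put a single $X$ in the square that replaces the block. This \emph{collapsed grid} has size $N-1$. It has one $X$ in each row and column, and two $O$'s in the merged row and in the merged column. Deleting $p$ from each state, $x\mapsto\bar x$, identifies $\cI_p$ with the complex of the collapsed grid.

\begin{lemma}\label{lem:gr}
The difference $M_\XX^{\rm rise}(x)-M_\XX^{\rm fall}(x)$ is $1$ if $p\notin x$ and $-1$ if $p\in x$. In the second case $M_\XX^{\rm fall}(x)=M_\XX(\bar x)$. In particular, $s_p$ raises $A$ by $1/2$ and lowers $\delta$ by $1/2$.
\end{lemma}
\begin{proof}
The term $J(\XX,\XX)$ is larger by one in the rising grid. A lattice point other than $p$ is comparable with equally many $X$'s of the block in the two grids. The point $p$ is comparable with two of them in the rising grid and with none in the falling grid. This proves the first claim.

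Let $p\in x$. Suppose that $u$ points of $x$, and $v$ of the $X$'s outside the block, are comparable with $p$. Collapsing the falling grid lowers $J(x,x)$ by $u$, $2J(x,\XX)$ by $u+v$, and $J(\XX,\XX)$ by $v$. This proves the second claim. The last one follows because $M_\OO$ is the same in both grids.
\end{proof}

\subsection{The rank of the saddle map}

\begin{proposition}\label{prop:rank}
Let $D$ be a reduced alternating knot diagram. If the block at $p$ represents a crossing $e$ of $D$, of either sign, then
\[
\dim H(\cI_p)\le 2^{N-2}(\det D-\det D_e).
\]
\end{proposition}
\begin{proof}
Form a spatial theta graph $\Theta$ from $D$ as follows. Near $e$, merge the two incoming strands at one vertex, merge the two outgoing strands at another, and join these vertices by a short edge. The rest of the knot supplies two long edges. Let $Y$ be the exterior of $\Theta$.

The collapsed grid represents $\Theta$. Its merged row and merged column are the two vertices, and the merged $X$ is the short edge. Removing a disc around each marking gives a sutured Heegaard diagram for $Y$, with one meridional suture for each marking. Therefore $H(\cI_p)$ is the sutured Floer homology of this manifold \cite{J1,HO}. There is one suture on the short edge, and there are $2N-2$ on the long edges, an odd number on each. Replacing a suture by three parallel copies doubles the dimension of $\SFH$ \cite[Section 9]{J2}. Hence
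\[
\dim H(\cI_p)=2^{N-2}\dim \SFH(Y,\gamma),
\]
where $\gamma$ consists of one meridian of each edge of $\Theta$.

We bound the last dimension with the diagram of \cite{OS1,OSS1}. Let $D$ have $c$ crossings, and let $\Sigma$ be the boundary of a regular neighbourhood of its projection. It has genus $c+1$. The $\alpha$-curves are the boundaries of the regions of $D$, omitting the head region of $e$. At each of the $c-1$ other crossings take the usual $\beta$-curve, which bounds a disc separating the two strands and meets the boundary of the adjacent region once in each corner. Take two more $\beta$-curves $\mu_1,\mu_2$, the meridians of the two edges leaving $e$, close to $e$. Finally puncture the top of $\Sigma$ above $e$, just beyond $\mu_1$, and just beyond $\mu_2$.

Cutting either handlebody along its discs leaves a ball. Coning off the three punctures in each of these balls produces $\Theta$. So this is a diagram for $(Y,\gamma)$. It is admissible because $H_2(Y)=0$.

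Since $D$ is reduced, the four regions at $e$ are distinct. The curves $\mu_1$ and $\mu_2$ meet only the $\alpha$-curves of the left and right sides of $e$ respectively, once each. A generator is therefore a choice of one corner at each crossing other than $e$, using each region once apart from the head and the two sides of $e$. These are the states marking the right side of $e$ in the proof of Lemma \ref{lem:one}. There are $\det D-\det D_e$ of them.
\end{proof}

From now on $C(D)$ denotes the complex of the chosen grid for $D$, and $H(D)$ its homology.

\begin{corollary}\label{cor:max}
In the situation of Proposition \ref{prop:rank}, the saddle map induces an injection $H(D_e)\to H(D)$ if $e$ is positive, and a surjection $H(D)\to H(D_e)$ if $e$ is negative.
\end{corollary}
\begin{proof}
The map $s_p$ is a surjection with kernel $\cI_p$ followed by an injection with cokernel $\cI_p$. So the kernel and cokernel of the induced map have total dimension at most $2\dim H(\cI_p)$. If $\rho$ is the rank of the induced map, (G1) and Proposition \ref{prop:rank} give
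\[
2^{N-1}(\det D+\det D_e)-2\rho\le 2^{N-1}(\det D-\det D_e).
\]
Hence $\rho\ge 2^{N-1}\det D_e=\dim H(D_e)$.
\end{proof}

\section{Complexes for two double points}\label{sec:two}

In this section and the next, $D$, $e$ and $f$ are as in Theorem \ref{thm:diag}. Choose a grid of size $N$ for $D$ in which $e$ is a falling block at $p$ and $f$ is a rising block at $q$. Let $\cI$ be the complex spanned by the states containing both $p$ and $q$, with the gradings of $C(D)$. It is the complex of the grid of size $N-2$ obtained by collapsing both blocks.

We shall compare $\cI$ with two other complexes by means of the following lemma.

\begin{lemma}\label{lem:extreme}
Suppose that a complex $E$ has a finite filtration by bigraded subcomplexes $E_j$. Suppose that each quotient $E_j/E_{j-1}$ is either acyclic or a copy of a fixed complex $B$, shifted in $A$ but not in $\delta$. Assume that at least one copy occurs, and that $H(B)$ is finite-dimensional. If $E$ is diagonal then so is $B$, on the same diagonal, and $H(E)$ is the direct sum of the shifted copies of $H(B)$.
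\end{lemma}
\begin{proof}
We may assume $H(B)\ne0$. Let $h$ and $l$ be the highest and the lowest $\delta$-grading of $H(B)$. No quotient has homology in grading $h+1$, so all the inclusions are injective on $H_h$. The first copy of $B$ then shows that $H_h(E)\neq0$. No $E_j$ has homology in grading $l-1$, so $H_l(E_j)$ maps onto $H_l(E_j/E_{j-1})$. The last copy of $B$ then shows that $H_l(E)\ne0$. If $E$ is diagonal we get $h=l$, and all connecting maps vanish.
\end{proof}

\subsection{The square of saddle maps}
The map $s_p$ kills the states containing $p$ and fixes the others, and likewise for $s_q$. So they commute. Let $\cT$ be the total complex of
\begin{equation}\label{eq:square}
C(D_e)\xrightarrow{\ (s_p,\,s_q)\ } C(D)\oplus C(D_{ef})\xrightarrow{\ s_q+s_p\ } C(D_f).
\end{equation}
We add $1/2$ to both gradings in the first term, and subtract $1/2$ from both in the last. By Lemma \ref{lem:gr}, the total differential then preserves $A$ and lowers $\delta$ by one.

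\begin{proposition}\label{prop:T}
The complex $\cT$ has a finite filtration whose quotients are acyclic, except for four copies of $\cI$. These are shifted in $A$ by $1,0,0,-1$ and are not shifted in $\delta$.
\end{proposition}
\begin{proof}
The cone of $s_p$ is filtered by the subcomplexes
\[
\cI_p\oplus0\ \subset\ C^{\rm rise}\oplus\cN_p\ \subset\ C^{\rm rise}\oplus C^{\rm fall}.
\]
The quotients are $\cI_p$, the cone of the identity of $\cN_p$, and $\cI_p$. The map $s_q$ respects this filtration. Filter each resulting quotient of $\cT$ in the same way at $q$. We obtain cones of identity maps, and one copy of $\cI$ in each of the four grids.

By Lemma \ref{lem:gr}, on a state containing $p$, passing from $D$ to $D_e$ changes $(A,\delta)$ by $(1/2,-1/2)$. With our shift this becomes $(1,0)$. On a state containing $q$, passing from $D$ to $D_f$ changes $(A,\delta)$ by $(-1/2,1/2)$, which becomes $(-1,0)$. For $D_{ef}$ the two changes cancel.
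\end{proof}

\subsection{The complex $\cS$}
Grid homology carries a large power of $w$ as a factor. Non-negativity of $w^{N-1}G$ would not imply that of $G$, so this factor has to be removed at the level of complexes.

Assign a variable $U_j$ to each of the $N$ markings in $\OO$. Let $\cC$ be the free $\F[U_1,\dots,U_N]$-module on the states of the doubly collapsed grid. Its differential counts the empty rectangles missing $\XX$, each weighted by the product of the variables of the $O$'s in it. Each variable has $A=\delta=-1$ and $M_\XX=0$.

Every row and column contains exactly one $X$, so the usual decomposition of domains into two rectangles applies \cite{OSS2,HO}. It shows that $\partial^2=0$. It also shows that if $h_X$ counts the weighted empty rectangles containing a given $X$ and no other, then
\begin{equation}\label{eq:homotopy}
\partial h_X+h_X\partial=\prod_{O_j\text{ in the row of }X}U_j\ +\prod_{O_j\text{ in the column of }X}U_j .
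\end{equation}

The two double points cut the knot into four edges. Choose one $O$ on each. Number them so that $O_1,O_2$ lie on the two edges entering $e$, and $O_3,O_4$ on the two edges entering $f$.

\begin{definition}
Put $\cS'=\cC/(U_1-U_2,\,U_3-U_4)$ and $\cS=\cS'/(U_3)$.
\end{definition}

\begin{proposition}\label{prop:S}
The homology of $\cS$ is finite-dimensional. The complex $\cI$ is quasi-isomorphic to a complex filtered by $2^{N-3}$ copies of $\cS$. Of these, $\binom{N-3}{k}$ are shifted by $-k$ in $A$, and none is shifted in $\delta$.
\end{proposition}
\begin{proof}
The homotopies \eqref{eq:homotopy} descend to $\cS$. Those at the ordinary $X$'s show that all variables on one edge act in the same way on $H(\cS)$. So each variable acts as $U_1$ or as $0$. Since $D$ is a knot diagram, some edge leaving $e$ enters $f$. Thus \eqref{eq:homotopy} at the merged $X$ of $e$ shows that $U_1^2$ acts as $0$. The module $H(\cS)$ is finitely generated and all variables act nilpotently, so it is finite-dimensional.

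The complex $\cS$ is free over a polynomial ring in $N-3$ variables, and setting them to zero gives $\cI$. Hence $\cI$ is quasi-isomorphic to the Koszul complex $\cS\otimes\Lambda(\xi_1,\dots,\xi_{N-3})$ of these variables. Each $\xi_j$ has $A=-1$ and $\delta=0$. Filter by exterior degree.
\end{proof}

\section{Proof of Theorem \ref{thm:diag}}\label{sec:proof}

We first locate a non-zero class in $H(\cS)$.

\begin{lemma}\label{lem:class}
The homology of $\cS$ is non-zero in the grading $M_\XX=2-N$.
\end{lemma}
\begin{proof}
Grade by $M_\XX$, and put $j=2-N$. Then $\cS'$ is a bounded complex of finitely generated free modules over a polynomial ring. Setting every variable equal to $1$ gives the complex of (G2) for the doubly collapsed grid. In the grading of that grid, its lowest homology is in degree $1-(N-2)$. One block of $D$ is falling and the other is rising, so by Lemma \ref{lem:gr} our grading is smaller by one. The lowest homology is therefore in degree $j$.

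Over a local ring, a bounded complex of finitely generated free modules has its lowest homology in the same degree as its reduction modulo the maximal ideal. This is a consequence of Nakayama's lemma. Localizing at the point $(1,\dots,1)$, we conclude that $H_j(\cS')\ne0$.

The grading $A$ is bounded above on $H_j(\cS')$, and $U_3$ lowers it. So $U_3$ is not surjective on $H_j(\cS')$. Its cokernel injects into $H_j(\cS)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Filter $\cT$ by the three columns of \eqref{eq:square}. The first page of the spectral sequence is
\[
H(D_e)\longrightarrow H(D)\oplus H(D_{ef})\longrightarrow H(D_f).
\]
By Corollary \ref{cor:max}, the component $H(D_e)\to H(D)$ is injective and the component $H(D)\to H(D_f)$ is surjective. So the second page lies in the middle column, and $H(\cT)$ is a subquotient of $H(D)\oplus H(D_{ef})$. By Lemma \ref{lem:sig} and (G1), both summands lie in the grading $\delta_0=(\sigma-N+1)/2$. Hence $\cT$ is diagonal. Counting dimensions in each $A$-grading shows that its Poincar\'e polynomial is $w^{N-1}G$.

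By Proposition \ref{prop:T} and Lemma \ref{lem:extreme}, the complex $\cI$ is diagonal, with Poincar\'e polynomial $w^{N-3}G$. By Proposition \ref{prop:S} and Lemma \ref{lem:extreme}, the complex $\cS$ is diagonal, with homology in grading $\delta_0$ and Poincar\'e polynomial
\[
\frac{w^{N-3}G}{(1+t^{-1})^{N-3}}=t^{(N-3)/2}\,G .
\]
Thus $G\ge0$. The class of Lemma \ref{lem:class} has
\[
A=\delta_0-(2-N)=\frac{\sigma}{2}+\frac{N-3}{2},
\]
so the coefficient of $t^{\sigma/2}$ in $G$ is positive.
\end{proof}

\section{Twist regions and Fox's conjecture}\label{sec:fox}

\subsection{Shortening the twists}
Let $D$ be a diagram as in Theorem \ref{thm:fox}. Let $D_{u,v}$ be the diagram with $u\ge0$ and $v\ge0$ crossings in the two twist regions, so that $D=D_{m,n}$. All these diagrams have the same number of Seifert circles. By (K1),
\[
P_{u,v}=t^{(r+u+v-2)/2}\,Q_{D_{u,v}}
\]
is either zero or a polynomial of degree $r+u+v-2$. Also $P_{m,n}=\sum_k a_kt^k$.

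\begin{proposition}\label{prop:twist}
We have
\begin{equation}\label{eq:onetwist}
(1-t)P_{u,v}=(P_{1,v}-tP_{0,v})-t^u(P_{1,v}-P_{0,v}),
\end{equation}
and similarly in the second index.
\end{proposition}
\begin{proof}
Fix $v$ and write $Q_u=Q_{D_{u,v}}$. The skein relation gives
\[
\Delta_{u+1}-\Delta_{u-1}=\pm(t^{1/2}-t^{-1/2})\Delta_u .
\]
Replace $t^{1/2}$ by $\sqrt{-1}\,t^{1/2}$. By (K1) this becomes $\zeta Q_{u+1}+\zeta'Q_{u-1}=wQ_u$, for fourth roots of unity $\zeta,\zeta'$.

The determinant of an alternating diagram is the sum of the determinants of its two smoothings at any crossing. Hence $Q_u(1)$ is an affine function of $u$, that is, $Q_{u+1}(1)+Q_{u-1}(1)=2Q_u(1)$. Evaluating at $t=1$ shows that each of $\zeta,\zeta'$ equals $1$ unless it multiplies zero. Therefore
\[
P_{u+1,v}=(1+t)P_{u,v}-tP_{u-1,v},
\]
and \eqref{eq:onetwist} is the solution of this recursion.
\end{proof}

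Equation \eqref{eq:onetwist} implies
\begin{equation}\label{eq:shift}
\begin{split}
P_{u,v}-tP_{u-1,v}&=P_{1,v}-tP_{0,v},\\
P_{u,v}-P_{u-1,v}&=t^{u-1}(P_{1,v}-P_{0,v}).
\end{split}
\end{equation}
Applying \eqref{eq:onetwist} in both indices gives
\begin{equation}\label{eq:twotwist}
(1-t)^2P_{m,n}=\Gamma_{00}-t^m\Gamma_{10}-t^n\Gamma_{01}+t^{m+n}\Gamma_{11},
\end{equation}
where
\begin{align*}
\Gamma_{00}&=P_{1,1}-tP_{0,1}-tP_{1,0}+t^2P_{0,0},\\
\Gamma_{10}&=P_{1,1}-P_{0,1}-tP_{1,0}+tP_{0,0},\\
\Gamma_{01}&=P_{1,1}-tP_{0,1}-P_{1,0}+tP_{0,0},\\
\Gamma_{11}&=P_{1,1}-P_{0,1}-P_{1,0}+P_{0,0}
\end{align*}
are polynomials of degree at most $r$.

Now apply Theorem \ref{thm:diag} to $D$, with one crossing taken from each twist region. By \eqref{eq:shift} in both indices,
\begin{equation}\label{eq:mixed}
\begin{split}
t^{m-1}\Gamma_{10}&=P_{m,n}-P_{m-1,n}-tP_{m,n-1}+tP_{m-1,n-1},\\
t^{n-1}\Gamma_{01}&=P_{m,n}-tP_{m-1,n}-P_{m,n-1}+tP_{m-1,n-1}.
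\end{split}
\end{equation}
The two right-hand sides are $t^gG(t)$ and $t^gG(t^{-1})$, in some order.

\subsection{Proof of Theorem \ref{thm:fox}}

\begin{proof}[Proof of Theorem \ref{thm:fox}]
Write $G=\sum_jG_jt^j$. Put $a_k=0$ outside $0\le k\le 2g$, and let $b_k=a_k-a_{k-1}$. The symmetry of the Alexander polynomial says that $b_{2g+1-k}=-b_k$.

Let $r\le k\le 2g-r$. Then $r<k+1<m+n$, so the first and last terms of \eqref{eq:twotwist} do not contribute to the coefficient of $t^{k+1}$. By \eqref{eq:mixed},
\begin{equation}\label{eq:concave}
b_{k+1}-b_k=-G_{k-g}-G_{g-k}.
\end{equation}
Part (1) now follows from Theorem \ref{thm:diag}. It also follows that for $r\le k\le g$,
\begin{equation}\label{eq:chain}
b_k\ge b_{k+1}\ge\dots\ge b_{2g+1-k}=-b_k ,
\end{equation}
and so $b_k\ge0$ in this range.

To treat small $k$, put $F=P_{m,n}-tP_{m-1,n}=\sum_kF_kt^k$. By \eqref{eq:onetwist} and \eqref{eq:shift},
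\[
\sum_kb_kt^k=F-t^m(P_{1,n}-P_{0,n}).
\]
The last bracket is $t^{1-m}(P_{m,n}-P_{m-1,n})$, which is non-negative by Lemma \ref{lem:one}. Thus
\begin{equation}\label{eq:bF}
b_k\le F_k\ \text{ for all }k,\qquad b_k=F_k\ \text{ for }k<m .
\end{equation}
By Lemma \ref{lem:one} again, $F$ is non-negative and has no internal zeros. Also $F_0=a_0>0$. Lemmas \ref{lem:one} and \ref{lem:sig} give $P_{m,n-1}-tP_{m-1,n-1}\ge0$, so \eqref{eq:mixed} shows that $F\ge t^{n-1}\Gamma_{01}$. By the last assertion of Theorem \ref{thm:diag}, one of $F_{g+\sigma/2}$ and $F_{g-\sigma/2}$ is positive. Therefore
\begin{equation}\label{eq:Fpos}
F_k>0\quad\text{for } 0\le k\le g-|\sigma|/2 .
\end{equation}

Assume now that $2m+n\ge 2g+2$, that is, $r\le m$. Every $k\le g$ then satisfies $k<m$ or $k\ge r$. In both cases $b_k\ge0$. Suppose that $b_k=0$ for some $k$ with $1\le k\le g$. It remains to show that $b_l=0$ for $k\le l\le g$, and that $k>g-|\sigma|/2$.

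If $k<m$, then $F_k=0$ by \eqref{eq:bF}. Hence $F_l=0$, and so $b_l\le 0$, for all $l\ge k$. Since $b_l\ge0$ for $l\le g$, we get $b_l=0$ for $k\le l\le g$. By \eqref{eq:Fpos}, $k>g-|\sigma|/2$.

If $k\ge r$, all the terms of \eqref{eq:chain} vanish. So $b_{l+1}=b_l=0$ for $k\le l\le 2g-k$. By \eqref{eq:concave} and Theorem \ref{thm:diag}, the index $l=g-|\sigma|/2$ is not in this range. Again $k>g-|\sigma|/2$.
\end{proof}

\begin{corollary}
Let $D$ be a reduced connected alternating link diagram whose Alexander polynomial has span $r$. Replace one positive and one negative crossing by coherent twist regions of the same respective signs, at least one of length $r$ or more. If the result is a knot, then it satisfies the conjectures of Fox and of Hirasawa and Murasugi.
\end{corollary}
\begin{proof}
If the lengths are $m\ge n$, then $2g=r+m+n-2$ by (K1). So $m\ge r$ is the hypothesis of Theorem \ref{thm:fox}(2).
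\end{proof}

\begin{remark}
Opposite signs are needed in Theorem \ref{thm:diag}. For two positive crossings the square of saddle maps leads to
\[
Q_D-t^{1/2}Q_{D_e}-t^{1/2}Q_{D_f}+tQ_{D_{ef}},
\]
which equals $t^{-1}-1$ for the trefoil. We do not know whether the polynomial \eqref{eq:G} itself is non-negative for every pair of crossings of the same sign.
\end{remark}

\end{document}
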